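\documentclass[aps,prl,twocolumn,a4paper,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Local fluctuation thermometry of a quantum gas in an unknown trap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Density fluctuations are used as a thermometer for quantum gases when
either the trapping potential or the correlation function of the gas is
known. We prove that at low temperature neither is needed. For fermions
or bosons with smooth, superstable, finite-range interactions of any
strength, the local structure factor, averaged over a weak and
uncalibrated random potential, grows with the wave vector as
$\hbar^2q^2/12mk_BT$. This gives the temperature with a relative error
$O(T^{2/15})$, in any phase and uniformly in the system size. For the
ideal Fermi gas no random potential is required. There, density
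correlations give sharp upper and lower bounds on the temperature in an
arbitrary potential and at any degeneracy.
\end{abstract}

\maketitle

The fluctuations of the atom number in a part of a gas depend on both
its temperature and its compressibility. M\"uller {\it et al.}
\cite{mueller} and Sanner {\it et al.} \cite{sanner} observed how the
Pauli principle reduces them in a degenerate Fermi gas. In
\cite{mueller} the in-situ fluctuations were converted into a temperature
by means of the fluctuation-dissipation theorem, following Zhou and Ho
\cite{zhou}. This method has since been applied with single-atom
resolution to interacting gases \cite{hartke,yao,daix}. It needs no
equation of state, but it takes its energy scale from the trap, which
must be calibrated. Indeed, the temperatures found in \cite{mueller} lay
about $30\%$ below the time-of-flight values, which was attributed in
part to the shape of the trapping beam. Dixmerias {\it et al.}
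\cite{dixmerias} avoid a precise trap calibration by comparing the
fluctuations with a computed pair correlation function, and phonon
thermometry similarly relies on a theory of the excitations
\cite{schley}. For a classical gas some such input is unavoidable,
since the distribution of positions contains the trap and the
interactions only in units of $k_BT$.

In this letter we show that a cold quantum gas supplies the energy scale
itself. Its local structure factor $S_q$ at two small wave vectors obeys
\begin{equation}\label{eq:law}
 k_BT\simeq\frac{\hbar^2\,(q^2-q'^2)}{12\,m\,(S_q-S_{q'})},
\end{equation}
where the atomic mass $m$ is the only parameter. The coefficient is
familiar: it follows from the single-mode structure factor of a
superfluid \cite{klawunn}, and it is the leading quantum correction to
the fluctuation-dissipation theorem \cite{harris,frerot}. The obstacle to
using it in general is the thermal part of $S_q$, which is larger and has
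an unknown dependence on $q$. We prove that averaging over a smooth
random potential removes this dependence, for interactions of any
strength and without any assumption on the phase or on the decay of
correlations. To our knowledge, this is the first thermometer for
interacting gases that uses only equal-time density images and requires
neither a calibrated potential nor a model of the gas. We then treat the
ideal Fermi gas, the model used in \cite{mueller,dixmerias}, at all
temperatures and without the local density approximation.

We first specify the system, setting $\hbar=m=k_B=1$. Fermions or bosons
with finitely many internal states move in a periodic cube $\Lambda$ of
integer side $L$ in $d\le3$ dimensions. The gas is in the grand-canonical
Gibbs state of
\begin{equation}
 H=H_0+W+\sum_iU(x_i),\qquad U=V-\mu+\xi .
\end{equation}
Here $H_0$ is the kinetic energy and $W=\sum_{i<j}w(x_i-x_j)$. The pair
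potential $w$ may depend on the internal states of the two atoms. It is
twice continuously differentiable and vanishes at distances $\ge1$. We
assume that it is superstable \cite{ruelle},
\begin{equation}\label{eq:stable}
 W\ge c_1\NN-c_2N,\qquad \NN=\sum_\Delta N_\Delta^2,
\end{equation}
with $c_1>0$, where $N_\Delta$ counts the atoms in the unit cube $\Delta$
and $N$ is their total number. This allows attractive wells, provided a
repulsive core prevents collapse.

The trap $V$ is unknown but smooth on a scale $\ell$,
\begin{equation}\label{eq:trap}
 |V-\mu|+\ell|\nabla V|+\ell^2|\nabla\nabla V|\le c_3 .
\end{equation}
The additional potential $\xi$ is a centered Gaussian field with
covariance $\Gamma(x-x')=\sum_k\Gamma_ke^{ik\cdot(x-x')}$. It has
$\Gamma_k=0$ for $|k|>1/\ell$ and variance $s^2=\sum_k\Gamma_k\le1$. We
write $\langle\cdot\rangle$ for the thermal average at fixed $\xi$, and
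$\E$ for the average over $\xi$. Constants $C$ and $\ell_0$ depend only on
$d$, $w$, $c_3$ and the number of internal states.

We now describe how the images are evaluated. A real window function
$g$ with $\int g^2=1$, centered at $y$, defines the signal
\begin{equation}
 A_q(y)=\sum_i g(x_i-y)\,e^{iq\cdot x_i},
\end{equation}
summed over the atoms in all internal states. For each realization of
$\xi$, two independently prepared clouds are imaged. Half the mean
squared modulus of the difference of their signals is
$v_q(y)=\E[\langle|A_q|^2\rangle-|\langle A_q\rangle|^2]$. The same images
give the density $n(y)=\E\langle\sum_ig(x_i-y)^2\rangle$, and we define
$S_q(y)=v_q(y)/n(y)$.

The random potential must contain the wave vectors that are analyzed.
With $\gamma_k=|\int g\,e^{-ik\cdot x}|^2/|\Lambda|$, so that
$\sum_k\gamma_k=1$, we require
\begin{equation}\label{eq:cover}
 \Gamma_k\ge\sigma^2\max(\gamma_{k-q},\gamma_{k-q'})\quad\mbox{for all }k
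\end{equation}
and some $\sigma>0$. An example is a window of size $\sim\ell$ with wave
vectors below $1/2\ell$, together with $|q|,|q'|\le1/2\ell$ and a flat
spectrum $\Gamma_k$; then $\sigma$ is a fixed fraction of $s$. The
pattern, amplitude and spectrum of $\xi$ do not enter the evaluation, and
single atoms need not be resolved \cite{imaging}.

Our main result is that for $0<T\le1$, $\ell_0\le\ell\le L$ and
$\ell^{-1/2}\le\sigma\le1$,
\begin{multline}\label{eq:main}
 \frac1{|\Lambda|}\int dy\;n(y)
 \left|S_q(y)-S_{q'}(y)-\frac{q^2-q'^2}{12\,T}\right|\\
 \le C\left(\frac1{T^3\ell^4}+\frac{T}{\sigma^{3/2}\ell^{1/4}}\right).
\end{multline}
To prove it, we split the fluctuations into a thermal and a quantum part.
The first error term will come from the quantum part and the second from
the thermal part.

Consider a fixed $U$ and $A=\sum_i\varphi(x_i)$ with $\varphi$ real and
smooth. Let $P[U]=T\ln{\rm Tr}\,e^{-H/T}$, which is convex in $U$. The
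static response is $\chi=\partial_t^2P[U+t\varphi]|_{t=0}$. We denote the
eigenvalues of $H$ by $E_\alpha$ and the Gibbs weights by
$\varrho_\alpha$, and set $\omega=E_\beta-E_\alpha$ and
$\delta A=A-\langle A\rangle$. Then
\begin{align}
 \langle\delta A^2\rangle&=\sum_{\alpha\beta}|\delta A_{\alpha\beta}|^2
 (\varrho_\alpha-\varrho_\beta)\,\tfrac12\coth\frac{\omega}{2T},
 \label{eq:var}\\
 \chi&=\sum_{\alpha\beta}|\delta A_{\alpha\beta}|^2
 (\varrho_\alpha-\varrho_\beta)/\omega, \label{eq:chi}
\end{align}
where terms with $\omega=0$ are understood as limits. We also need the
moments
$D_j=\sum_{\alpha\beta}|A_{\alpha\beta}|^2
(\varrho_\alpha-\varrho_\beta)\omega^j$ for $j=1,3$ \cite{domains}. The
expansion
$\frac12\coth\frac z2=\frac1z+\sum_{r\ge1}2z/(z^2+4\pi^2r^2)$ shows that
$\frac1z+\frac z{12}-\frac12\coth\frac z2$ lies between $0$ and $z^3/720$
for $z>0$. Therefore
\begin{equation}\label{eq:split}
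 0\le T\chi+\frac{D_1}{12T}-\langle\delta A^2\rangle
 \le\frac{D_3}{720\,T^3}.
\end{equation}
The left inequality is due to Harris \cite{harris}. The $f$-sum rule
gives $D_1=\langle[A,[H,A]]\rangle=
\langle\sum_i|\nabla\varphi(x_i)|^2\rangle$.

We apply (\ref{eq:split}) to $\varphi_y=g(x-y)\cos q\cdot x$ and
$\varphi_y=g(x-y)\sin q\cdot x$ and add the results, writing $\chi_q(y)$
and $D_{j,q}(y)$ for the sums. The two squared gradients add up to
$|\nabla g|^2+q^2g^2$, so that
\begin{equation}\label{eq:fsum}
 \E D_{1,q}(y)-\E D_{1,q'}(y)=(q^2-q'^2)\,n(y).
\end{equation}
Hence (\ref{eq:main}) follows from the two estimates
\begin{align}
 \int dy\,\E\big[D_{3,q}(y)+D_{3,q'}(y)\big]&\le C|\Lambda|\,\ell^{-4},
 \label{eq:D3}\\
 \int dy\,\big|\E\chi_q(y)-\E\chi_{q'}(y)\big|
 &\le C|\Lambda|\,\sigma^{-3/2}\ell^{-1/4}.\label{eq:flat}
\end{align}

Both estimates use a bound on the energy. Define
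\begin{equation*}
 M(x)=1+\max_{|x'-x|\le\ell}
 \big(|U|+\ell|\nabla U|+\ell^2|\nabla\nabla U|\big)(x').
\end{equation*}
Every scaled derivative $\ell^j\nabla^j\xi$ has mean square at most one.
Sobolev's embedding $H^4\subset C^2$ on a rescaled ball, together with
(\ref{eq:trap}), thus gives $\E M(x)^2\le C$. The same holds for any
centered Gaussian field whose covariance operator is at most $9\Gamma/4$.

For $T\le1$, any state with entropy $\mathcal S$ satisfies
$\langle H_0/2+N\rangle-T\mathcal S\ge-C|\Lambda|$, since the minimum is
the grand potential of an ideal gas at chemical potential $-1$.
Completing the square in each unit cube, (\ref{eq:stable}) gives
\begin{equation*}
 W+\sum_iU(x_i)-N\ge\tfrac12c_1\NN-C\int M^2 .
\end{equation*}
In the Gibbs state $\langle H\rangle-T\mathcal S=-P\le0$, because the
vacuum contributes $1$ to the trace. These three facts imply
\begin{equation}\label{eq:energy}
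 \langle H_0+\NN\rangle\le C\int M^2 .
\end{equation}

We now prove (\ref{eq:D3}), a local form of the third-moment sum rule
\cite{puff}. Put $u=\nabla\varphi$ and
$X=u\cdot\nabla+\frac12\nabla\cdot u$. Then $[H,A]=-\sum_iX_i$ generates
the unitary transformation that carries each atom along the flow of $u$,
\begin{equation*}
 x\mapsto x_t=x+tu+\tfrac12t^2\dot u+\dots,\qquad
 \dot u=(u\cdot\nabla)u .
\end{equation*}
If an eigenstate $\psi=\psi_\alpha$ is transformed in this way, the second
derivative of its energy at $t=0$ is
$2\sum_\beta|A_{\alpha\beta}|^2\omega^3$. The thermal average of this
derivative is $D_3$.

After a change of variables, the potentials are evaluated at the
displaced positions, and the kinetic energy of atom $i$ becomes
\begin{equation*}
 \tfrac12\int\big|(J^{-1})^{\sf T}
 \big(\nabla_i\psi-\tfrac12\psi\nabla_i\ln\det J\big)\big|^2,
\end{equation*}
where $J=\partial x_t/\partial x$ is taken at $x_i$. The second derivative
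of this expression is a quadratic form in $\psi$ and $\nabla_i\psi$. Its
coefficients are products $\nabla^j\varphi\,\nabla^k\varphi$ with
$4\le j+k\le6$. The potentials contribute
\begin{gather*}
 uu:\nabla\nabla U+\dot u\cdot\nabla U,\\
 (u_i-u_j)(u_i-u_j):\nabla\nabla w+(\dot u_i-\dot u_j)\cdot\nabla w
\end{gather*}
for each atom and each pair, respectively, with $u_i=u(x_i)$. The
differences in the pair term are integrals of $\nabla u$ and
$\nabla\dot u$ along a segment of length at most one, so this term also
contains four derivatives of $\varphi$.

By (\ref{eq:cover}), the normalized function $ge^{iq\cdot x}$ has no wave
vector above $1/\ell$. Parseval's identity and the Cauchy-Schwarz
inequality then give, for every $x$,
\begin{equation*}
 \int dy\,|\nabla^j\varphi_y(x)|\,|\nabla^k\varphi_y(x)|\le C\ell^{-j-k}.
\end{equation*}
Both $N$ and the number of interacting pairs are at most $C\NN$. It
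follows that $\int dy\,D_{3,q}(y)$ is bounded by
\begin{equation*}
 \frac{C}{\ell^4}\Big\langle H_0+\NN+
 \sum_i\big(\ell|\nabla U|+\ell^2|\nabla\nabla U|\big)(x_i)\Big\rangle .
\end{equation*}
The last sum is at most $\sum_\Delta N_\Delta\min_\Delta M\le\NN+\int M^2$.
Using (\ref{eq:energy}), averaging over $\xi$ and repeating the argument
for $q'$ proves (\ref{eq:D3}).

We now turn to the thermal part. For a given potential, $\chi_q$ may
depend strongly on $q$, for instance near a critical point. We therefore
apply the local density approximation only to $P[U]$, where its error can
be bounded in every phase by standard localization methods
\cite{localization}. Choose $a\in[\ell^{1/2},2\ell^{1/2}]$ such that $L/a$
is an integer, and put $b=a+1$. Let $b^dp(\mu)$ be the value of $P$ for a
cube of side $b$ with hard walls and constant $U=-\mu$. The inequalities
preceding (\ref{eq:energy}) also hold in this cube and give
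$0\le p(\mu)\le C(1+\mu^2)$. Since $p$ is convex and increasing, they
imply $0\le p'(\mu)\le C(1+|\mu|)$. We claim that
\begin{equation}\label{eq:lda}
 \Big|P[U]-\int dx\,p(-U(x))\Big|\le C\ell^{-1/2}\int M^2 .
\end{equation}

Let $U_+(x)$ and $U_-(x)$ be the maximum and minimum of $U$ on the cube of
side $b$ centered at $x$. For a lower bound on $P$, we place
$\lfloor L/(b+1)\rfloor^d$ such cubes in $\Lambda$, separated by gaps of
width at least one so that they do not interact. As a trial state we take
the product of their Gibbs states at chemical potentials $-U_+$. The Gibbs
variational principle, averaged over all translations of the
arrangement, yields
\begin{equation}\label{eq:lower}
 P[U]\ge\Big(1-\frac Ca-\frac{Ca}L\Big)\int p(-U_+).
\end{equation}

For an upper bound, we take a grid of spacing $a$ and smooth functions
$\theta_j$ with $\sum_j\theta_j^2=1$. Each is supported in the cube of
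side $b$ around one grid cell, has $|\nabla\theta_j|\le C$, and varies
only within a distance $1/2$ of the faces of the grid. The isometry
$\psi\mapsto(\theta_j\psi)_j$ embeds the Fock space into the tensor
product of the Fock spaces of these cubes. It maps the Gibbs state to a
state with the same entropy $\mathcal S$, whose marginals satisfy
$\sum_j\mathcal S_j\ge\mathcal S$ by subadditivity.

The energies of the marginals add up to $\langle H\rangle$, apart from two
changes. Each atom acquires the extra kinetic energy
$\frac12\sum_j|\nabla\theta_j|^2$, and $w(x-x')$ is multiplied by
$\sum_j\theta_j(x)^2\theta_j(x')^2\in[0,1]$. Both changes affect only
atoms within a distance $2$ of a face. On averaging over translations of
the grid, a given atom lies there with probability at most $C/a$, so the
energy changes by at most $C\langle\NN\rangle/a$. The variational
principle in each cube now gives
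\begin{equation}\label{eq:upper}
 P[U]\le\Big(\frac ba\Big)^d\int p(-U_-)+\frac Ca\langle\NN\rangle .
\end{equation}
Finally, $|U_\pm-U|\le CaM/\ell$, and both $1/a$ and $a/\ell$ are at most
$2\ell^{-1/2}$. With (\ref{eq:energy}) and the bounds on $p$ and $p'$,
Eqs.~(\ref{eq:lower}) and (\ref{eq:upper}) prove (\ref{eq:lda}).

The random potential lets us pass from $P$ to its second derivative
\cite{gauss}. Fix a weight $0\le\lambda(y)\le1$, and let $\eta$ be the
centered Gaussian field with covariance
\begin{equation*}
 \sigma^2\!\int\! dy\,\lambda(y)\,g(x-y)\,g(x'-y)\cos q\cdot(x-x').
\end{equation*}
As an operator, this covariance is largest for $\lambda=1$, where its
Fourier coefficients are $\sigma^2(\gamma_{k-q}+\gamma_{k+q})/2$. By
(\ref{eq:cover}) and the evenness of $\Gamma_k$ and $\gamma_k$, it does
not exceed $\Gamma$. We may therefore write $\xi=\xi'+\eta$, with $\xi'$
Gaussian and independent of $\eta$. Both fields have finitely many modes.
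The function
\begin{equation*}
 F(t)=\E\,P[V-\mu+\xi'+t\eta]
\end{equation*}
is convex, and Gaussian integration by parts in the modes of $\eta$ gives
\begin{equation}\label{eq:ibp}
 F'(1)=\sigma^2\int dy\,\lambda(y)\,\E\chi_q(y).
\end{equation}

In the local density approximation, $F$ depends only on the variance of
$\xi'+t\eta$ at a single point. This variance is
\begin{equation*}
 \tau_t(x)=s^2+(t^2-1)\sigma^2\int dy\,\lambda(y)\,g(x-y)^2,
\end{equation*}
{\it which does not contain $q$}. Let
$\Phi(\mu,\tau)=\E\,p(\mu+\sqrt\tau Z)$ with $Z$ a standard normal
variable, and put
\begin{equation*}
 F_0(t)=\int dx\,\Phi\big(\mu-V(x),\tau_t(x)\big).
\end{equation*}
For $|t-1|\le1/2$ the covariance of $\xi'+t\eta$ is at most $9\Gamma/4$,
so (\ref{eq:lda}) gives $|F-F_0|\le C|\Lambda|\ell^{-1/2}$.

On the same interval $\sigma^2/4\le\tau_t\le9/4$, because
(\ref{eq:cover}) implies $s\ge\sigma$. Moving derivatives onto the
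Gaussian weight and using the bound on $p'$, we find
$|\partial_\mu^{k+1}\Phi|\le C\tau^{-k/2}$ for $k\le3$. Since
$\partial_\tau\Phi=\frac12\partial_\mu^2\Phi$, this gives
$|\partial_\tau\Phi|\le C/\sigma$ and
$|\partial_\tau^2\Phi|\le C/\sigma^3$, and hence
\begin{equation}\label{eq:F0}
 |F_0'(t)|+|F_0''(t)|\le C\sigma|\Lambda| .
\end{equation}
By convexity, $F'(1)$ lies between the backward and forward difference
quotients of $F$ with any step $\epsilon\le1/2$. Consequently
\begin{align}
 |F'(1)-F_0'(1)|&\le C|\Lambda|
 \big(\ell^{-1/2}/\epsilon+\sigma\epsilon\big)\nonumber\\
 &\le C|\Lambda|\,\sigma^{1/2}\ell^{-1/4},\label{eq:deriv}
\end{align}
where we chose $\epsilon=\frac12\sigma^{-1/2}\ell^{-1/4}$. The function
$F_0$ is the same for $q$ and $q'$. Thus (\ref{eq:ibp}) and
(\ref{eq:deriv}) give
\begin{equation*}
 \Big|\int dy\,\lambda\,(\E\chi_q-\E\chi_{q'})\Big|
 \le C|\Lambda|\,\sigma^{-3/2}\ell^{-1/4}
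\end{equation*}
for every weight $\lambda$. Taking for $\lambda$ the indicator function of
the set where $\E\chi_q\ge\E\chi_{q'}$, and then that of its complement,
we obtain (\ref{eq:flat}). This completes the proof of (\ref{eq:main}).

We now use (\ref{eq:main}) as a thermometer. Take
$q^2-q'^2\ge1/8\ell^2$ and any region $O$ with
$\int_On\ge\rho|\Lambda|$. The measured quantity
\begin{equation}
 T_O=\frac{(q^2-q'^2)\int_On}{12\int_O(v_q-v_{q'})}
\end{equation}
then satisfies
\begin{equation}\label{eq:error}
 \Big|\frac T{T_O}-1\Big|\le\frac C\rho
 \left(\frac1{T^2\ell^2}+\frac{T^2\ell^{7/4}}{\sigma^{3/2}}\right).
\end{equation}
At fixed $\sigma$ and $\rho$, the error vanishes as $T\to0$ throughout the
range $T^{-1}\ll\ell\ll T^{-8/7}$. For $\ell\sim T^{-16/15}$ it is at most
$C\rho^{-1}\sigma^{-3/2}T^{2/15}$. The amplitude of the random potential
may even tend to zero, for example as $T^{1/15}$. The measurement is also
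local: by Markov's inequality, (\ref{eq:error}) holds for a single window,
with $\rho$ replaced by $\delta\,n(y)$, at all positions $y$ outside a
volume fraction $\delta$.

Whether $\ell$ has been chosen suitably can be read off from the data,
without knowing $T$. The Cauchy-Schwarz inequality and
$1/z\le\frac12\coth\frac z2\le1/z+\frac12$, applied to (\ref{eq:var}) and
(\ref{eq:chi}), give
\begin{equation*}
 T\frac{D_1^2}{D_3}\le\langle\delta A^2\rangle
 \le T\chi+\tfrac12\sqrt{\chi D_1}.
\end{equation*}
The same inequalities hold for the averages over $\xi$ and $y$, which we
denote by a bar. We have
$\rho/8\ell^2\le\bar D_{1,q}\le C/\ell^2$ and
$\bar D_{3,q}\le C/\ell^4$, while (\ref{eq:ibp})--(\ref{eq:deriv}) give
$\bar\chi_q\le C/\sigma$. Hence
\begin{equation}\label{eq:size}
 c'\,T\le\bar v_q\le C'\,(T+1/\ell),
\end{equation}
with positive constants that also depend on $\rho$ and $\sigma$. The
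fluctuations therefore drop below shot noise at low $T$ and large $\ell$.
Moreover, if $\ell$ is large and one finds
$\ell^{-15/16}\le\bar v_q\le2\ell^{-15/16}$, then (\ref{eq:size}) forces
$T\sim\ell^{-15/16}$, and the error (\ref{eq:error}) is $O(\ell^{-1/8})$.

For one component of an ideal Fermi gas, we can dispense with the random
potential, the smoothness of the trap and the restriction to low
temperature. Let $V$ be any bounded real potential and $\varphi$ any
smooth, real, non-constant window. From each image we form
\begin{equation*}
 A=\sum_i\varphi(x_i),\quad Q=\sum_i\varphi(x_i)^2,\quad
 B=\sum_i|\nabla\varphi(x_i)|^2,
\end{equation*}
and from their cumulants the ratio
\begin{equation}\label{eq:Tphi}
 T_\varphi=\frac{\langle B\rangle-\langle\delta B\,\delta N^2\rangle}
 {12\,\big(\langle\delta A^2\rangle-\langle\delta Q\,\delta N\rangle\big)}.
\end{equation}
We show that at every temperature
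\begin{equation}\label{eq:ideal}
 T\le T_\varphi\le\frac\Omega2\coth\frac{\Omega}{2T}
 \le T+\frac{\Omega^2}{12\,T},
\end{equation}
where
\begin{equation}\label{eq:Omega}
 \Omega^2=\frac{\iint\big[(X_x+X_{x'})K(x,x')\big]^2}
 {\iint[\varphi(x)-\varphi(x')]^2K(x,x')^2}.
\end{equation}
Here $X$ is the differential operator defined above and $K$ is the
one-body density matrix, which is real. Replacing $K$ by $|K|$ leaves
(\ref{eq:Omega}) unchanged, and $-K^2$ is the connected density
correlation at distinct points, i.e., the Pauli hole. Thus $\Omega$ can
also be obtained from atom-resolved images. For $2T_\varphi>\Omega$, the
data alone place $T$ between $\Omega/[2\,{\rm arcoth}(2T_\varphi/\Omega)]$
and $T_\varphi$.

To derive (\ref{eq:ideal}), we use Wick's theorem, which gives
\begin{align*}
 \langle\delta A^2\rangle&={\rm Tr}\,(\varphi^2K-\varphi K\varphi K),\\
 \langle\delta Q\,\delta N\rangle&={\rm Tr}\,\varphi^2(K-K^2),\\
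 \langle\delta B\,\delta N^2\rangle&={\rm Tr}\,|\nabla\varphi|^2
 (K-3K^2+2K^3).
\end{align*}
Let $\alpha,\beta$ now label the eigenstates of $h=-\nabla^2/2+V$, with
Fermi occupations $f_\alpha=f(E_\alpha)$. Put $G(f)=3f^2-2f^3$,
$\Delta f=f_\alpha-f_\beta$ and $\Delta G=G(f_\alpha)-G(f_\beta)$. The
numerator of (\ref{eq:Tphi}) is ${\rm Tr}\,|\nabla\varphi|^2G(K)$. We
rewrite it with the single-particle $f$-sum rule,
$\langle\alpha|\,|\nabla\varphi|^2|\alpha\rangle
=2\sum_\beta|\varphi_{\alpha\beta}|^2\omega$, and symmetrize in $\alpha$
and $\beta$:
\begin{equation}\label{eq:ratio}
 T_\varphi=\frac{\sum_{\alpha\beta}|\varphi_{\alpha\beta}|^2\,
 \omega\,\Delta G}
 {6\sum_{\alpha\beta}|\varphi_{\alpha\beta}|^2(\Delta f)^2}.
\end{equation}
This is the mean of $\omega\Delta G/6(\Delta f)^2$ with weights
$|\varphi_{\alpha\beta}|^2(\Delta f)^2$. By symmetry it suffices to
consider $\omega>0$. Since $f'(E)=-f(1-f)/T$ and $G'(f)=6f(1-f)$, the
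Cauchy-Schwarz inequality gives
\begin{equation*}
 (\Delta f)^2\le\omega\int_{E_\alpha}^{E_\beta}f'(E)^2\,dE
 =\frac{\omega\,\Delta G}{6T},
\end{equation*}
which proves $T\le T_\varphi$. In the other direction, the identity
$f_\alpha+f_\beta-2f_\alpha f_\beta=\Delta f\coth(\omega/2T)$ leads to
\begin{equation}\label{eq:cubic}
 \Delta G=3(\Delta f)^2\coth\frac\omega{2T}-2(\Delta f)^3 .
\end{equation}
So $T_\varphi$ is at most the weighted mean of
$\frac\omega2\coth\frac\omega{2T}$. By the expansion preceding
(\ref{eq:split}), this function is concave in $\omega^2$ and at most
$T+\omega^2/12T$. The weighted mean of $\omega^2$ is the ratio of the
squared Hilbert-Schmidt norms of $[[h,\varphi],K]$ and $[\varphi,K]$. As
$[h,\varphi]=-X$ is antisymmetric, this ratio equals (\ref{eq:Omega}).
Jensen's inequality now gives (\ref{eq:ideal}). Both bounds on $T$ are
sharp \cite{sharp}.

The uniform ideal gas allows us to compare the two thermometers. For
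plane-wave windows, (\ref{eq:ideal}) gives
\begin{equation*}
 S_q-S_0=\frac{q^2}{12\,T}
 \left(1-\frac{\langle\delta N^3\rangle}{\langle N\rangle}\right)+O(q^4).
\end{equation*}
In three dimensions and for $T\ll T_F$, the correction to (\ref{eq:law})
is $\langle\delta N^3\rangle/\langle N\rangle\simeq\frac34(T/T_F)^2$. In
this regular case the convergence is much faster than in
(\ref{eq:error}), which has to cover phase transitions as well.

We do not claim that the exponent $2/15$ is optimal, and we have not
evaluated the constant $C$. Equation (\ref{eq:error}) therefore
establishes asymptotic exactness and is not a numerical error bar for
present experiments. Its proof does not cover zero-range interactions or
optical lattices. Both results assume grand-canonical equilibrium, as do
the analyses in \cite{mueller,zhou}. They concern ensemble averages, to
which a finite set of images adds a statistical error.

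In conclusion, equal-time density fluctuations determine the absolute
temperature of a cold interacting gas when the trap, the interaction and
the compressibility are all unknown. The quantum correction to the
fluctuation-dissipation theorem, which biases the conventional method at
low temperature \cite{klawunn,dixmerias}, here provides the calibration
through $\hbar^2/m$. This may be most useful for strongly correlated
gases whose correlation functions cannot be computed, and for nearly
uniform gases, which have no density gradient from which to obtain the
compressibility.

\begin{thebibliography}{99}
\bibitem{imaging}
The filters contain no wave vector above $1/\ell$, so a resolution of
order $\ell$ with a known transfer function suffices. Column densities
correspond to $g$ constant along the line of sight and $q,q'$
perpendicular to it. Condition (\ref{eq:cover}) then asks for a random
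pattern projected along that axis. Independent detection of each atom
with probability $r$ multiplies $S_q-S_{q'}$ by $r$, so the detection
efficiency must be known.
\bibitem{domains}
Since the potentials are $C^2$, the eigenfunctions lie in the Sobolev
space $H^4$. The sums $\sum_\beta|A_{\alpha\beta}|^2|\omega|^j$ with
$j\le3$ are bounded by polynomials in $|E_\alpha|$ and $N$, and all
thermal moments of these are finite by (\ref{eq:stable}). This justifies
the rearrangements and differentiations in the text.
\bibitem{sharp}
In a large uniform gas with slowly varying $\varphi$, one has
$\Omega\to0$ and $T_\varphi\to T$. The derivation also applies to a
harmonic trap in infinite space with $\varphi=x_1$. All contributing
$|\omega|$ then equal the trap frequency, and the last term of
(\ref{eq:cubic}) is negligible at low fugacity, so that $T_\varphi$
approaches $\frac\Omega2\coth\frac\Omega{2T}$.
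\end{thebibliography}

\end{document}
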